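\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Failure of tightness in Chekanov's bound on displacement energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chekanov proved that the displacement energy $e$ of a closed Lagrangian is at least the minimal area $\hbar$ of a pseudo-holomorphic curve. Keren Yaar showed that $e=\hbar$ for Brendel's monotone tori in $\C^3$. We compute $e$ for all Brendel tori, and find that $e>\hbar$ for every non-monotone one.

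Monotonicity does not force equality either: for each $n\ge2$ there is a monotone Lagrangian in $\C^n$ with $e>\hbar$. Finally, a geometrically bounded symplectic manifold contains a displaceable connected Lagrangian with $e>\hbar$ if and only if its dimension is at least four, and then $e/\hbar$ is unbounded. This answers three questions of Keren Yaar.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^{2n},\omega)$ be a connected, geometrically bounded symplectic manifold. All Lagrangians in this note are closed, connected and embedded, and all Hamiltonians have compact support. We study the gap between two measurements of a Lagrangian $L\subset M$.

\begin{definition}
Write $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The \emph{displacement energy} $e(L)\in[0,\infty]$ is the infimum of $\|H\|$ over the Hamiltonians whose time-one map satisfies $\phi^H_1(L)\cap L=\emptyset$.
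\end{definition}

\begin{definition}
Let $\cJ$ be the set of $\omega$-tame almost complex structures for which $M$ is geometrically bounded. For $J\in\cJ$, let $\hbar(L,J)$ be the least area of a non-constant $J$-holomorphic sphere, or disk with boundary on $L$. Put $\hbar(L)=\sup_{J\in\cJ}\hbar(L,J)$.\footnote{This is Chekanov's definition. In \cite{KY} the suprema for disks and spheres are taken separately, which makes no difference in $\C^n$.}
\end{definition}

\begin{theorem*}[Chekanov \cite{Che98}]
If $\|H\|<\hbar(L)$ and $\phi_1^H(L)$ is transverse to $L$, then
\begin{equation}\label{eq:chekanov}
\#\big(L\cap\phi_1^H(L)\big)\ge\dim H_*(L;\F_2).
\end{equation}
In particular, $\hbar(L)\le e(L)$.
\end{theorem*}

The equality $e=\hbar$ holds for small product tori in Darboux charts \cite{CS16}. Keren Yaar \cite[Theorem 1]{KY} proved it for small Chekanov tori in $\C P^n$ and for monotone Brendel tori in $\C^3$. As far as we know, the only examples with $\hbar<e<\infty$ in the literature are non-monotone toric fibers in products with a factor $S^2$. There, $e$ was computed by Fukaya, Oh, Ohta and Ono \cite{FOOO10,FOOO13}, and $\hbar$ in \cite{KY}. Questions 2, 3 and 4 of \cite{KY} ask, respectively, whether equality extends to non-monotone Brendel tori, whether it can fail for a displaceable monotone Lagrangian, and in which manifolds it can fail for a displaceable Lagrangian. We take these in turn.

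\paragraph{Brendel tori in \texorpdfstring{$\C^3$}{C3}}
Let $k\ge2$ and $\frac{\pi}{k+1}\le a<\frac{\pi}{k}$. Let $\Gamma$ bound a disk of area $a$ in the punctured disk $\{w\in\C\mid 0<k|w|^2<1\}$. The torus
\begin{equation}\label{eq:upsilon}
\Upsilon_k(a)=\left\{\left(\sqrt{1-k|w|^2}\,e^{i\theta_1},\ |w|e^{i\theta_2},\ we^{i(k\theta_1-\theta_2)}\right)\,\middle|\,w\in\Gamma,\ \theta_1,\theta_2\in\R\right\}
\end{equation}
was introduced by Brendel \cite{Bre}; we use the normalization of \cite{KY}. It is monotone exactly when $a=\frac{\pi}{k+1}$. By \cite[Proposition 4.1, Corollary 4.5]{KY},
\begin{equation}\label{eq:known}
\pi-ka=\hbar(\Upsilon_k(a))\le e(\Upsilon_k(a))\le a.
\end{equation}

\begin{introthm}\label{thm:brendel}
For all $k$ and $a$ as above, $e(\Upsilon_k(a))=a$. Hence a Brendel torus has $e=\hbar$ if and only if it is monotone.
\end{introthm}

\paragraph{Monotone Lagrangians}
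Theorem \ref{thm:brendel} might suggest that monotonicity implies equality. It does not, in any complex dimension greater than one.

\begin{introthm}\label{thm:monotone}\leavevmode
\begin{enumerate}
\item For every $n\ge2$ there is a monotone Lagrangian $L\subset\C^n$ with $e(L)\ge2\hbar(L)$.
\item For every $n\ge6$ there is a monotone Lagrangian $L\subset\C^n$ of minimal Maslov number $2$, diffeomorphic to the product of a torus and a sphere, with
\[e(L)=\left(\lfloor n/2\rfloor-1\right)\hbar(L).\]
\end{enumerate}
\end{introthm}

The examples in the first part are non-orientable and have minimal Maslov number $1$.

\paragraph{General symplectic manifolds}
The answer to the third question depends only on the dimension.

\begin{introthm}\label{thm:general}
Let $U\subset M^{2n}$ be a non-empty open set.
\begin{enumerate}
\item If $n=1$, every displaceable Lagrangian in $M$ has $e=\hbar$.
\item If $n\ge2$, the ratio $e/\hbar$ is unbounded on the displaceable Lagrangians contained in $U$.
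\item If $n\ge3$, there is $c>0$ such that for all $0<h\le E\le c$, some Lagrangian torus in $U$ has $\hbar=h$ and $e=E$.
\end{enumerate}
\end{introthm}

Theorem \ref{thm:brendel} is proved in Section \ref{sec:brendel}, Theorem \ref{thm:monotone} in Sections \ref{sec:products} and \ref{sec:surgery}, and Theorem \ref{thm:general} in Section \ref{sec:general}. Two methods deserve comment.

Every lower bound on $e$ comes from Proposition \ref{prop:criterion}, which says that disks of small area can be ignored when their boundaries cancel. This principle is not new: it underlies the torsion estimates of \cite{FOOO13} and the low-area Floer theory of \cite{TV18}. We prove the version we need directly, in characteristic $2$, for non-compact $M$ and without virtual techniques. The proof refines Oh's proof \cite{Oh97} of Chekanov's bound, in the spirit of Fukaya \cite{Fuk06}. Its marked points play the role of the Leibniz rule in Buhovsky's argument \cite{Buh10}.

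In dimension four we use a surgery of two tori. Its model in $S^2\times S^2$ is the construction of Abreu and Gadbled \cite{AG17}. We move this surface to $\C^2$, and use symmetry to show that its disks of Maslov index $1$ cancel for a suitable local system, without counting them. On the other hand, the surgery creates so much homology that \eqref{eq:chekanov} forces $\hbar$ to be small.

\paragraph{Notations}
The closed unit disk is $\D$, the ball of capacity $b$ is $B^{2n}(b)$, and $S^1(b)=\partial B^2(b)$. The standard complex structure is $J_0$. The area and Maslov index of a disk $u$ are $\omega(u)$ and $\mu(u)$. A holomorphic disk is \emph{regular} if its linearized Cauchy--Riemann operator is onto.

\section{Cancellation of small disks}\label{sec:criterion}

Fix $L\subset M$, $J\in\cJ$ and $A>0$. We call a non-constant $J$-holomorphic disk with boundary on $L$ \emph{small} if its area is less than $A$. Let $\cM(\tau,\nu)$ be the space of $J$-holomorphic disks of area $\tau>0$ and index $\nu$, modulo the automorphisms of $\D$ fixing $1$, and put $\ev(v)=v(1)$. In cases (I) and (II) below, $\cM(\tau,2)$ and $\cM(\tau,1)$, respectively, admit no bubbling for $\tau<A$. They are then closed manifolds of dimensions $n$ and $n-1$.

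\begin{prop}\label{prop:criterion}
Assume that no non-constant $J$-holomorphic sphere has area less than $A$, and that one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $L\cong T^r\times N$, and the boundary of each small disk lies in a slice $T^r\times\{x\}$. All small disks have $\mu\ge2$, and those with $\mu=2$ are regular. For each $\tau<A$ and each regular value $y$ of $\ev\colon\cM(\tau,2)\to L$,
\[\sum_{v\in\ev^{-1}(y)}[\partial v]=0\in H_1(L;\F_2).\]
\item[\textup{(II)}] Some point $y\in L$ lies on no small disk. All small disks have $\mu\ge1$, and those with $\mu=1$ are regular. There are a field $\F$ of characteristic $2$ and a homomorphism $\rho\colon H_1(L;\Z)\to\F^*$ such that, for each $\tau<A$,
\[o_\tau\coloneqq\sum_{C}\rho(\partial C)\,\ev_*[C]=0\in H_{n-1}(L;\F).\]
Here $C$ runs over the components of $\cM(\tau,1)$, and $\partial C$ is the boundary class of the disks in $C$.
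\end{enumerate}
Then $e(L)\ge A$.
\end{prop}

\begin{proof}
Suppose that $H$ displaces $L$ and $\|H\|<A'<A$. Identify $\D\setminus\{\pm1\}$ with $\R\times[0,1]\ni(s,t)$. Take a smooth family of compactly supported functions $\chi_R\colon\R\to[0,1]$, $R\ge0$, non-decreasing for $s\le0$ and non-increasing for $s\ge0$, with $\chi_0=0$ and with $\chi_R=1$ on $[-R,R]$ for $R\ge1$. Let $K_R$ be a $C^1$-small family of Hamiltonian-valued $1$-forms on $\D$ with $K_0=0$. We take $K_R$ to vanish along $\partial\D$, and to be supported in $\{|s|\le1\}$ times a compact neighborhood of $L$. Consider the pairs $(R,u)$, where $u\colon(\D,\partial\D)\to(M,L)$ solves
\begin{equation}\label{eq:floer}
\big(du-X_{\chi_RH\,dt+K_R}(u)\big)^{0,1}=0,\qquad\omega(u)\le0.
\end{equation}
We use the following standard facts, see \cite{Oh97} and \cite[Chapter 8]{MS12}.

\emph{Energy.} The energy satisfies $0\le E(u)\le\omega(u)+A'$. It follows that $R$ is bounded. Otherwise $\partial_tu-X_H(u)$ would tend to zero in $L^2$ along a sequence of segments $u(s,\cdot)$, and these would subconverge to a Hamiltonian chord from $L$ to itself.

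\emph{Transversality.} At $R=0$ the solutions are the constant maps, and they are regular. For generic $K$, the solutions of a given area and index $\nu$ form a manifold of dimension $n+\nu+1$. Moreover, evaluation at distinct boundary points is transverse, for $R>0$, to any countable collection of smooth maps fixed in advance.

\emph{Compactness and gluing.} A sequence of solutions subconverges to a principal component solving \eqref{eq:floer}, together with $J$-holomorphic bubbles. By the energy estimate the bubbles have total area at most $A'$, so the non-constant ones are small disks. Conversely, a rigid, transversely cut out configuration consisting of a principal component and one regular disk is the limit of exactly one end of the corresponding one-dimensional space. This is gluing at a boundary node \cite[Section 7.1]{FOOO09}, \cite[Section 4]{BC07}, applied to graphs in $\D\times M$.

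\medskip
\emph{Case} (I). Put $Z=T^r\times\{x\}$ and $Y_i=\{\theta_i=c_i\}\times N$ for $1\le i\le r$, where the $c_i$ are chosen so that $Y_i$ is transverse to $\ev$ on every $\cM(\tau,2)$, $\tau<A$. Fix distinct points $z_0,\dots,z_r\in\partial\D$. For $I\subset\{1,\dots,r\}$, let $\cN_I(\nu)$ be the space of solutions of index $\nu$ with
\[u(z_0)\in Z,\qquad u(z_i)\in Y_i\quad\text{for }i\notin I.\]
Its dimension is $1+\nu+|I|$.

Consider a limit of elements of $\cN_I(\nu)$ with $b$ non-constant bubbles. The principal component has index at most $\nu-2b$. It still sends $z_0$ into $Z$, because the boundary of each bubble stays in a slice. It loses at most $b$ of the other constraints. Thus it belongs to a space $\cN_{I'}(\nu')$ whose dimension is smaller by at least $b$. In particular, each $\cN_{\{i\}}(-2)$ is finite. For generic $K$ and $(R,u)\in\cN_{\{i\}}(-2)$, the point $u(z_i)$ lies outside $Y_i$, it is a regular value of $\ev$ on each $\cM(\tau,2)$, and the disks through it have boundaries transverse to $Y_i$.

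Let $\cN\subset\cN_\emptyset(0)$ be the one-dimensional manifold of solutions of area zero. Its boundary at $R=0$ is the constant map to the point $Z\cap Y_1\cap\dots\cap Y_r$. By the dimension count, each end of $\cN$ has $b=1$, $\nu'=-2$ and $I'=\{i\}$. So the ends correspond bijectively to the following data: an element $(R,u)\in\cN_{\{i\}}(-2)$; a disk $v\in\cM(-\omega(u),2)$ with $v(1)=u(z_i)$; and a point of $\partial\D$ that $v$ maps to $Y_i$. For fixed $(R,u)$, the number of such data is
\[\sum_{v}[\partial v]\cdot[Y_i]=0\pmod2.\]
Hence the compactification of $\cN$ has an odd number of boundary points, which is impossible.

\medskip
\emph{Case} (II). Fix $z_0\in\partial\D$, and let $\cN(\nu)$ be the space of solutions of index $\nu$ with $u(z_0)=y$. Its dimension is $1+\nu$. Since no bubble passes through $y$, the principal component of a limit keeps this constraint, and each bubble lowers its index. Thus $\cN(-1)$ is finite. For generic $K$, the boundaries of its elements are transverse to $\ev$ on each $\cM(\tau,1)$.

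Let $\cN\subset\cN(0)$ be the solutions of area zero, with the locally constant weight $\rho(\partial u)$. The boundary at $R=0$ is one point, of weight $1$. The ends correspond to triples consisting of $(R,u)\in\cN(-1)$, a point $z\in\partial\D$, and $v\in\cM(-\omega(u),1)$ with $v(1)=u(z)$. For fixed $(R,u)$, their total weight is
\[\rho(\partial u)\,\big([\partial u]\cdot o_{-\omega(u)}\big)=0.\]
In characteristic $2$, the weights of the boundary points of a compact one-manifold add up to zero. This gives $1=0$.
\end{proof}

The hypotheses (I) and (II) involve only the small disks, so they can be moved from one ambient space to another. The next lemma is a variant of \cite[Lemma 2.2]{CS16}.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $X\subset\C^n$ be open, let $L\subset X$, and let $J_X$ make $X$ geometrically bounded. Then there is a tame $J$ on $\C^n$, equal to $J_0$ outside a compact set, that has the same small disks as $J_X$ and agrees with $J_X$ near them.
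\item Let $\varphi\colon B^{2n}(2b)\to M$ be a Darboux chart. There is $c_\varphi>0$ with the following property. Suppose that $A\le c_\varphi$, that $L\subset B^{2n}(b)$, and that a tame $J$ on $\C^n$ equals $J_0$ outside $B^{2n}(b)$. Then some $J'\in\cJ$ extending $\varphi_*J$ has no non-constant spheres of area less than $A$, and its small disks on $\varphi(L)$ are exactly the images of the small disks on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, the monotonicity lemma gives a compact neighborhood of $L$ in $X$ such that a holomorphic curve running from $L$ to its boundary has area at least $A$ inside it. Take $J=J_X$ on this neighborhood.

For the second part, fix $J_M\in\cJ$ extending $\varphi_*J_0$. Let $c_\varphi>0$ be smaller than the area of every non-constant $J_M$-holomorphic sphere, and than the area that a $J_0$-holomorphic curve needs in order to cross the shell $B^{2n}(2b)\setminus B^{2n}(b)$. Obtain $J'$ by replacing $J_M$ with $\varphi_*J$ in the chart. Small disks cannot cross the shell, in $M$ or in $\C^n$. A sphere of area less than $A$ either lies in the chart, where $\omega$ is exact, or is $J_M$-holomorphic. In both cases it is constant.
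\end{proof}

\section{Brendel tori in \texorpdfstring{$\C^3$}{C3}}\label{sec:brendel}

\subsection{Holomorphic disks}

We start with two facts from Auroux's treatment of conic fibrations \cite{Aur07,Aur15}.

\begin{lemma}\label{lem:split}
Let $f$ be holomorphic on $\D$, with simple zeros and no zeros on $\partial\D$. Let $|x_0|^2=|f(1)|$. For each $S\subset f^{-1}(0)$ there is exactly one pair of holomorphic functions $(x,y)$ with $xy=f$, $|x|=|y|$ on $\partial\D$, $x(1)=x_0$ and $x^{-1}(0)=S$.
\end{lemma}

\begin{proof}
Let $B_S$ be a Blaschke product with zero set $S$. Take $x=e^{i\theta}B_S\sqrt{f/B_{f^{-1}(0)}}$ for a suitable $\theta$. The quotient of two such functions $x$ has no zeros and has modulus one on $\partial\D$, so it is constant.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $T^{n-1}$ act holomorphically on a K\"ahler $n$-fold $X$, preserving $L$. If $\mu(u)=2$ and the generating vector fields are $\C$-linearly independent along the holomorphic disk $u$, then $u$ is regular.
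\end{lemma}

\begin{proof}
The vector fields span a trivial holomorphic subbundle pair $(\C^{n-1},\R^{n-1})$ of $u^*(TX,TL)$. The quotient is a line bundle pair of index $2$. The operator $\bar\partial$ is onto for both \cite[Theorem C.1.10]{MS12}, hence for the extension.
\end{proof}

Write $\Upsilon=\Upsilon_k(a)$ and, as in \cite{KY}, $F(z)=z_2z_3/z_1^k$. At the point \eqref{eq:upsilon} we have $F=w|w|(1-k|w|^2)^{-k/2}$. As a function of $w$, this is an orientation-preserving diffeomorphism from the punctured disk onto $\C^*$. It takes $\Gamma$ to the boundary of a closed disk $D'\subset\C^*$. Therefore, for a smooth function $\varrho>0$,
\[\Upsilon=\{F(z)\in\partial D',\ |z_1|=\varrho(F(z)),\ |z_2|=|z_3|\}.\]
Choose $s$ in the interior of $D'$, and put $G(z)=z_2z_3-sz_1^k$. The functions $z_1$, $z_2$ and $G$ do not vanish on $\Upsilon$. Let $(m_1,m_2,d)$ be their winding numbers along a loop.

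The loops obtained by varying $w$, $\theta_1$ and $\theta_2$ in \eqref{eq:upsilon} form a basis of $H_1(\Upsilon;\Z)$. Their winding numbers are $(0,0,1)$, $(1,0,k)$ and $(0,1,0)$, so $(m_1,m_2,d)$ are integral coordinates on $H_1(\Upsilon;\Z)$. These loops bound areas $a,\pi,0$ and have indices $2,2k+2,0$ \cite[Proposition 4.2]{KY}. Hence
\begin{equation}\label{eq:classes}
\omega=(\pi-ka)m_1+ad,\qquad\mu=2(m_1+d).
\end{equation}
For a holomorphic disk $u$, the numbers $m_1$ and $d$ count the zeros of $u_1$ and $G\circ u$, so they are non-negative.

\begin{prop}\label{prop:disks}
Let $y\in\Upsilon$. Up to automorphisms of $\D$ fixing $1$, there are exactly $2^k$ holomorphic disks with $u(1)=y$, $m_1=1$ and $d=0$. They are regular, and exactly $\binom{k}{j}$ of them have $m_2=j$.
\end{prop}

\begin{proof}
Fix the parametrization by placing the zero of $u_1$ at the origin. Since $G\circ u$ has no zeros, the function
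\[h=\frac{u_1^k}{G\circ u}=\frac{1}{F\circ u-s}\]
is holomorphic. Its only zero is at the origin and has order $k$. It maps $\partial\D$ to the boundary of the bounded Jordan domain $\Omega=\{(\xi-s)^{-1}\mid\xi\in\C P^1\setminus D'\}$, which contains $0$ and $-1/s$. By the argument principle, $h$ is a proper map of degree $k$ onto $\Omega$. Let $\psi\colon\D\to\overline\Omega$ be a Riemann map with $\psi(0)=0$. Then $\psi^{-1}\circ h$ is a Blaschke product of degree $k$ with all its zeros at the origin. Thus $h(\zeta)=\psi(\eta\zeta^k)$, where $\eta\in\partial\D$ is determined by $y$.

Next, $u_1=\zeta e^{g(\zeta)}$ with $g$ holomorphic and $\operatorname{Re}g=\log\varrho(s+1/h)$ on $\partial\D$. There is exactly one such $u_1$ with $u_1(1)=y_1$. Finally,
\[u_2u_3=\frac{u_1^k}{h}\,(1+sh).\]
The right side is holomorphic. Its zeros are the $k$ solutions of $\eta\zeta^k=\psi^{-1}(-1/s)$, which are simple and non-zero. By Lemma \ref{lem:split}, each subset $S$ of these zeros gives exactly one pair $(u_2,u_3)$, and $m_2=|S|$. Conversely, each triple constructed this way is a disk of the required kind.

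The action of $(\theta_1,\theta_2)$ is generated by $(iz_1,0,ikz_3)$ and $(0,iz_2,-iz_3)$. These fields are dependent only where two coordinates vanish, which never happens along $u$. So Lemma \ref{lem:regular} applies.
\end{proof}

The possible classes, and the moving of zeros between $u_2$ and $u_3$, appear in \cite[Propositions 4.4, 4.9]{KY}. Proposition \ref{prop:disks} adds existence, the exact count and regularity.

\subsection{Displacement energy in the non-monotone case}

\begin{prop}\label{prop:brendelI}
For $n\ge3$, the torus $\Upsilon_k(a)\times S^1(a)^{n-3}\subset\C^n$ satisfies \textup{(I)} with $J=J_0$ and $A=a$. Its small disks have area at least $\pi-ka$.
\end{prop}

\begin{proof}
A small disk is constant in the circle factors. By \eqref{eq:classes} it has $d=0$ and $m_1\ge1$, so its area is at least $\pi-ka$ and its index is at least $2$. Those of index $2$ are described by Proposition \ref{prop:disks}. If they are small, the boundaries of the disks through a point add up to
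\[\sum_{j=0}^k\binom{k}{j}(1,j,0)=(2^k,\ k2^{k-1},\ 0).\]
This vanishes modulo $2$, because $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brendel}]
Propositions \ref{prop:criterion} and \ref{prop:brendelI} give $e(\Upsilon_k(a))\ge a$. The rest follows from \eqref{eq:known}.
\end{proof}

\section{Monotone products in \texorpdfstring{$\C^n$}{Cn}}\label{sec:products}

Let $n\ge6$, and write $n=l+2j$ with $l\in\{2,3\}$. Then $j=\lfloor n/2\rfloor-1\ge2$. We multiply a torus whose disks cancel by a Lagrangian whose disks are all large.

\paragraph{In \texorpdfstring{$T^*S^l$}{T*Sl}}
The quadric $Q_l=\{\zeta_0^2+\dots+\zeta_l^2=1\}\subset\C^{l+1}$, with the restricted K\"ahler structure, is geometrically bounded and symplectomorphic to $T^*S^l$. Put $x_i=\zeta_{2i-2}+\sqrt{-1}\,\zeta_{2i-1}$ and $y_i=\zeta_{2i-2}-\sqrt{-1}\,\zeta_{2i-1}$ for $1\le i\le l-1$. Put $z=\zeta_2$ if $l=2$, and $z=x_1y_1-x_2y_2$ if $l=3$. Then
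\[Q_2=\{x_1y_1=1-z^2\},\qquad Q_3=\{2x_1y_1=1+z,\ 2x_2y_2=1-z\}.\]
The torus $T^{l-1}$ acts by rotating $x_i$ and $y_i$ through opposite angles, and $\{|x_i|=|y_i|\text{ for all }i\}$ is the zero level of its moment map. So
\[P=\{|z|=2,\ |x_i|=|y_i|\text{ for all }i\}\]
is a Lagrangian torus. Such tori were studied in \cite{AF08} and \cite{CPU16}.

Let $d\colon H_1(P;\Z)\to\Z$ be the winding number of $z$. Its kernel is generated by the orbits $w_i$ of the circle factors. Each $w_i$ bounds an isotropic disk, lying over a path from $|z|=2$ to a zero of $x_iy_i$. The form $dz\wedge\bigwedge_i dx_i/x_i$ extends to a holomorphic volume form on $Q_l$, and on $P$ its phase is that of $dz$, up to a constant. Thus $\omega=ad$ for a constant $a$, and $\mu=2d$.

For a holomorphic disk $u$, the function $\frac12z\circ u$ is a Blaschke product of degree $d\ge0$. If $d=1$, the functions $(x_iy_i)\circ u$ have two zeros in total, both simple. By Lemma \ref{lem:split}, exactly four such disks pass through each point of $P$. In particular, $a>0$. Their boundary classes are
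\begin{equation}\label{eq:four}
\gamma,\quad\gamma+w_1,\quad\gamma+w_{l-1},\quad\gamma+w_1+w_{l-1},
\end{equation}
where $\gamma$ is the class for which the $x_i$ have no zeros. The sum vanishes modulo $2$. The disks are regular by Lemma \ref{lem:regular}, since they avoid $\{x_i=y_i=0\}$.

\paragraph{In \texorpdfstring{$\C^n$}{Cn}}
Consider Polterovich's Lagrangian \cite{Pol91b}, in the form
\[N=\{(v,e^{i\theta}\bar v)\mid v\in\partial B^{2j}(ja),\ \theta\in\R\}\subset\C^j\times\C^j.\]
It is diffeomorphic to $S^{2j-1}\times S^1$. The $\theta$-circle generates $H_1(N;\Z)$, bounds area $ja$ and has index $2j$. A tubular neighborhood of $S^l$ in $\R^n$ is diffeomorphic to $S^l\times\R^{2j}$. Passing to cotangent bundles, we identify $X=Q_l\times\C^{2j}$ with an open subset of $\C^n$.

\begin{proof}[Proof of Theorem \ref{thm:monotone}, part 2]
Let $L=P\times N\subset X\subset\C^n$. Since $X$ is simply connected, areas and indices can be computed in $X$. So $L$ satisfies $\omega=\frac a2\mu$ and has minimal Maslov number $2$.

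Take $A=ja$ and the product complex structure on $X$. Small disks are constant in the second factor, so (I) holds by the discussion above. Lemma \ref{lem:local} and Proposition \ref{prop:criterion} give $e(L)\ge ja$. Since $N\subset B^2(ja)\times\C^{2j-1}$, we also have $e(L)\le ja$.

All areas are multiples of $a$, so $\hbar(L)\ge a$. For a monotone Lagrangian of minimal Maslov number $2$, the parity of the number of disks through a generic point, in a given class of index $2$, is independent of the regular almost complex structure \cite{EP97}, \cite[Section 3]{Aur07}. By \eqref{eq:four}, this number is odd for $\gamma$. Suppose that some $J\in\cJ$ had no disk of area $a$. By Lemma \ref{lem:local} we could take it to be standard at infinity, and it would give the count zero. Hence $\hbar(L)=a$.
\end{proof}

\section{Surgery of two tori}\label{sec:surgery}

\subsection{In \texorpdfstring{$S^2\times S^2$}{S2 x S2}}

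Give $S=\C\cup\{\infty\}$ the round area form of total area $4\lambda$. The circles $C_1=\R\cup\{\infty\}$ and $C_2=i\R\cup\{\infty\}$ cut $S$ into four open quadrants $R_0,\dots,R_3$. The rotation group $V=\{\pm z,\pm1/z\}$ preserves each circle and permutes the quadrants simply transitively. Let $\Delta_0,\Delta_\infty$ be small closed round disks of equal size about the poles. Put $\Delta=\Delta_0\cup\Delta_\infty$ and $\cG=C_1\cup C_2\cup\Delta$.

The tori $T_i=C_i\times C_i$ meet at the four points $(p,q)$ with $p,q\in\{0,\infty\}$. In radial Darboux coordinates near $(0,0)$, they are $\R^2$ and $i\R^2$. Replace them there by the Lagrangian handle \cite{Pol91a}
\[\{\gamma(t)(\cos\theta,\sin\theta)\}.\]
Here $\gamma$ is an embedded curve in the closed first quadrant that avoids the origin, and agrees with the two positive half-axes outside a disk smaller than $\Delta_0$. Transport the handle to the other three points by $V\times V$. We obtain a connected Lagrangian surface $\widehat\Sigma\subset\cG\times\cG$ of Euler characteristic $-8$; compare \cite{AG17}. The handle is $O(2)$-invariant, so $\widehat\Sigma$ is well defined and is invariant under $V\times V$ and under exchanging the factors. Let $w_{pq}$ be the class of a circle $t=\mathrm{const}$ in the handle at $(p,q)$.

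For a disk $u=(u_1,u_2)$ with boundary on $\widehat\Sigma$, let $d_{ij}$ be the degree of $u_i$ over $R_j\setminus\Delta$. Put $d_j=d_{1j}+d_{2j}$.

\begin{lemma}\label{lem:mono}
We have $\mu=d_0+d_1+d_2+d_3$ and $\omega=\lambda\mu$.
\end{lemma}

\begin{proof}
The homomorphisms $\mu-\sum d_j$ and $\omega-\lambda\sum d_j$ on $H_2(S\times S,\widehat\Sigma)$ are $(V\times V)$-invariant and vanish on $H_2(S\times S)$. So they define invariant classes in $H^1(\widehat\Sigma;\R)$. Each $C_i/V$ is an interval with the image of the poles as an endpoint. Thus $\widehat\Sigma/(V\times V)$ consists of two squares, each with one corner cut off, joined by a rectangle. It is contractible, so all invariant classes vanish.
\end{proof}

\begin{lemma}\label{lem:confine}
Let $u$ be holomorphic for the product complex structure. Then all $d_{ij}\ge0$, and a non-constant component $u_i$ has its image in the union of $\Delta$ and the closed quadrants $\overline{R_j}$ with $d_{ij}>0$. If $\mu(u)=1$, then for some $j$ and $p$ the image of $u$ lies in
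\[(\overline{R_j}\cup\Delta)\times\Delta_p\qquad\text{or}\qquad\Delta_p\times(\overline{R_j}\cup\Delta).\]
\end{lemma}

\begin{proof}
The map $u_i$ takes each value in $R_j\setminus\Delta$ exactly $d_{ij}$ times. Together with the open mapping theorem, this proves the first claim. Suppose that $\mu(u)=1$, say $d_{1j}=1$, so that all other degrees vanish. If $u_2$ is non-constant, its image lies in $\Delta$. If it is a constant outside $\Delta$, then $u_1(\partial\D)$ lies in a single circle $C_i$, and $\sum_{j'}d_{1j'}$ is even. This is a contradiction. So $u_2(\D)\subset\Delta$ in all cases.
\end{proof}

Thus the disks of index $1$ fall into sixteen disjoint families $\mathcal P$, possibly empty, with four for each quadrant $R_j$. They are compact modulo reparametrization, because $\lambda$ is the least positive area. The symmetries of $\widehat\Sigma$ permute the families transitively.

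Let $J'$ be $C^\infty$-close to the product structure. By Gromov compactness, each $J'$-holomorphic disk of index $1$ is $C^\infty$-close to exactly one family. One of its components takes a given value in $R_j\setminus\Delta$ exactly once, so the disk is somewhere injective. For generic $J'$ these disks are therefore regular, and finite in number up to reparametrization. For $\beta\in H_1(\widehat\Sigma;\Z)$, let $n_{\mathcal P}(\beta)\in\F_2$ count those near $\mathcal P$ with boundary class $\beta$. A generic path of small perturbations gives a compact cobordism, so $n_{\mathcal P}(\beta)$ is independent of $J'$. It is consequently equivariant under the symmetries. Put
\[o(\mathcal P)=\sum_\beta n_{\mathcal P}(\beta)\,\beta\in H_1(\widehat\Sigma;\F_2).\]

\begin{prop}\label{prop:cancel}
There is $\kappa\in\F_2$ such that, for every $j$, the sum of $o(\mathcal P)$ over the four families belonging to $R_j$ equals $\kappa(w_{0\infty}+w_{\infty0})$.
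\end{prop}

\begin{proof}
Let $R$ be the first quadrant, and let $\mathcal P$ be the family in $(\overline R\cup\Delta)\times\Delta_0$. The part of $\widehat\Sigma$ in this set consists of the annular handles at $(0,0)$ and $(\infty,0)$, joined by two bands. Let $c$ be a loop that follows $\partial R\times\{0\}$ along the bands and crosses each handle once. The boundary of a disk in $\mathcal P$ crosses each band algebraically once. So every class $\beta$ with $n_{\mathcal P}(\beta)\ne0$ lies in $c+\Z w_{00}+\Z w_{\infty0}$.

The symmetry $\sigma(z_1,z_2)=(z_1,-z_2)$ preserves $\mathcal P$. It fixes the cores of the bands pointwise, and acts on both handles by $\theta\mapsto-\theta$. In the handle at $(0,0)$, the loop $c$ enters and leaves at $\theta=0$, so we may take this part of $c$ to be fixed by $\sigma$. In the coordinate $1/z_1$, the quadrant $R$ is bounded by the rays $\R_+$ and $-i\R_+$. So $c$ crosses the handle at $(\infty,0)$ from $\theta=0$ to $\theta=\pi$. It follows that
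\[\sigma_*c=c\pm w_{\infty0},\qquad\sigma_*w_{00}=-w_{00},\qquad\sigma_*w_{\infty0}=-w_{\infty0}.\]
Hence $\beta+\sigma_*\beta\equiv w_{\infty0}$ modulo $2$, for all the classes $\beta$ above. This class is non-zero, since it meets $c$ once. So $\sigma_*$ divides these classes into pairs with equal counts, and $o(\mathcal P)=\kappa w_{\infty0}$ for some $\kappa\in\F_2$.

Now let $g\in V$ take $R$ to $R_j$, and put $q=g(\infty)$. By equivariance, the four families of $R_j$ contribute
\[\kappa(w_{q0}+w_{q\infty}+w_{0q}+w_{\infty q})=\kappa(w_{0\infty}+w_{\infty0}),\]
because $w_{qq}$ occurs twice.
\end{proof}

\subsection{In \texorpdfstring{$\C^2$}{C2}}

Fix an integer $m\ge1$. Let $D_1,D_2\subset\C$ be the disks of Lemma \ref{lem:shear}, and let $\phi$ be the shear given there. Identify $S$ minus a point of $R_0$ with $\C$ by an orientation-preserving diffeomorphism that takes $C_i$ to $\partial D_i$, preserves area near the two poles, and is holomorphic near the removed point. Label the quadrants so that $R_1,R_2,R_3$ correspond to $D_1\setminus D_2$, $D_1\cap D_2$, $D_2\setminus D_1$. Their areas in $\C$ are $\lambda,\lambda,m\lambda$.

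Since $\phi(C_1)\cap C_2=\phi(C_2)\cap C_1=\emptyset$, neither $\phi$ nor $\phi^{-1}$ maps a pole into $C_1\cup C_2$. Choose $\Delta$ so small that the identification preserves area on it, and that
\begin{equation}\label{eq:avoid}
\phi(\Delta)\cap\cG=\Delta\cap\phi(\cG)=\emptyset.
\end{equation}
Then $\widehat\Sigma$ becomes a Lagrangian surface $\Sigma_m\subset\C^2$. The product complex structure of $S\times S$ becomes a geometrically bounded tame structure $J$ on $\C^2$. The two area forms agree on $\Delta$, and $d_0=0$ for disks in $\C^2$, so Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:plane}
\mu=d_1+d_2+d_3,\qquad\omega=\lambda(d_1+d_2+md_3).
\end{equation}
For $n\ge2$, set
\[A=\max\{2,m\}\,\lambda,\qquad L_m=\Sigma_m\times S^1(A)^{n-2}\subset\C^n.\]
All areas of disks on $L_m$ are multiples of $\lambda$, and $L_1$ is monotone.

\begin{prop}\label{prop:surfaceII}
$L_m$ satisfies \textup{(II)} with this $A$, for a tame almost complex structure that is standard outside a compact set.
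\end{prop}

\begin{proof}
Consider first $\Sigma_m$ with the structure $J$. By \eqref{eq:plane} and Lemma \ref{lem:confine}, small disks have $\mu\ge1$. If $m=1$ they have $\mu=1$, and if $m\ge2$ they have $d_3=0$. Choose $y_1\notin\Delta$ on the arc of $C_2$ that separates $R_3$ from $R_0$, and put $y=(y_1,y_1)\in\Sigma_m$. By Lemma \ref{lem:confine}, no small disk passes through $y$. Indeed, for $m=1$ one component lies in $\Delta$, and for $m\ge2$ a non-constant component omits $y_1$.

Let $J'$ be a generic small perturbation of $J$, supported in a fixed large ball. Small disks have area at most $A-\lambda$, so as $J'\to J$ they subconverge to unions of small $J$-holomorphic disks. For $J'$ close to $J$ they therefore have $\mu\ge1$ and avoid $y$. Those of index $1$ are regular and have area $\lambda$. They are precisely the disks near the families of $R_1,R_2,R_3$ if $m=1$, and of $R_1,R_2$ if $m\ge2$.

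Each $d_j$ is a homomorphism on $H_2(\C^2,\Sigma_m)\cong H_1(\Sigma_m;\Z)$. For $\xi_1,\xi_2,\xi_3\in\F_4^*$, put $\rho=\xi_1^{d_1}\xi_2^{d_2}\xi_3^{d_3}$. Then $\rho=\xi_j$ on the families of $R_j$, and Proposition \ref{prop:cancel} gives
\[o_\lambda=\begin{cases}\kappa\,(\xi_1+\xi_2+\xi_3)(w_{0\infty}+w_{\infty0})&\text{if }m=1,\\ \kappa\,(\xi_1+\xi_2)(w_{0\infty}+w_{\infty0})&\text{if }m\ge2.\end{cases}\]
If $m=1$, let the $\xi_j$ be the three non-zero elements of $\F_4$. If $m\ge2$, let all $\xi_j=1$. In both cases $o_\lambda=0$.

For $L_m$, use $J'\times J_0$ and pull $\rho$ back from $\Sigma_m$. Small disks are constant in the circle factors, so the class $o_\lambda$ is multiplied by $[T^{n-2}]$ and still vanishes. Finally, apply the first part of Lemma \ref{lem:local}.
\end{proof}

\begin{prop}\label{prop:fewpoints}
There is a Hamiltonian $H$ on $\C^n$ with $\|H\|<2\lambda$ such that $\phi^H_1(L_m)$ meets $L_m$ transversely, in fewer than $\dim H_*(L_m;\F_2)$ points.
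\end{prop}

\begin{proof}
Apply $\phi$ in the first coordinate, and a small vertical translation in each of the others. By Lemma \ref{lem:shear}, the generating Hamiltonian has oscillation less than $2\lambda$ on the trajectory of $L_m$. Cut it off near this trajectory.

By \eqref{eq:avoid}, the handles contribute no intersection points. The image of $T_1$ misses $T_2$, and the image of $T_2$ misses $T_1$. Each $T_i$ meets its own image transversely in $2\cdot2$ points, and each circle factor meets its image in two. This gives $8\cdot2^{n-2}$ points. Since $\chi(\Sigma_m)=-8$, we have $\dim H_*(L_m;\F_2)=12\cdot2^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}, part 1]
Propositions \ref{prop:criterion} and \ref{prop:surfaceII} give $e(L_1)\ge2\lambda$. Proposition \ref{prop:fewpoints} and \eqref{eq:chekanov} give $\hbar(L_1)<2\lambda$. All areas are multiples of $\lambda$, so $\hbar(L_1)=\lambda$.
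\end{proof}

\section{General symplectic manifolds}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:general}}

\emph{Part 1.} A non-contractible circle in a surface has $\hbar=\infty$, so it is non-displaceable. Thus a displaceable $L$ bounds a disk $D$, which we take to be the smaller one if $M$ is a sphere. Let $a$ be its area. Every non-constant holomorphic disk or sphere has area at least $a$, so $\hbar(L)\ge a$.

Let $\phi$ displace $L$. The disks $D$ and $\phi(D)$ have disjoint boundaries and equal areas, so they are not nested. They do not cover $M$, by the choice of $D$. Hence they are disjoint. Joining them by an arc and thickening, we find a disk of area greater than $2a$ that contains $D$. In it, $D$ has displacement energy at most $a$ \cite[Lemma A.1]{KY}. So $e(L)=\hbar(L)=a$.

\medskip
For the other parts, fix a Darboux chart $\varphi\colon B^{2n}(2b)\to U$. A dilation of $\C^n$ multiplies all areas and energies by the same factor, and preserves (I) and (II).

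\medskip
\emph{Part 2.} Fix $m\ge2$, and dilate $L_m$ so that $\lambda$ is small. Then the second part of Lemma \ref{lem:local} applies to the structure of Proposition \ref{prop:surfaceII}. Moreover, the chart contains the supports of the Hamiltonian of Proposition \ref{prop:fewpoints} and of a Hamiltonian displacing $L_m$. Proposition \ref{prop:criterion} and \eqref{eq:chekanov}, applied in $M$, give
\[m\lambda\le e(\varphi(L_m))<\infty,\qquad\hbar(\varphi(L_m))<2\lambda.\]
The ratio exceeds $m/2$, and $m$ is arbitrary.

\medskip
\emph{Part 3.} Choose $a\in[\frac\pi3,\frac\pi2)$ with $(\pi-2a)/a=h/E$, and let $L=\Upsilon_2(a)\times S^1(a)^{n-3}$. We recall two constructions from \cite{Bre} and \cite[Proposition 4.1, Corollary 4.5]{KY}, keeping track of supports.

First, for any $\epsilon>0$, a Hamiltonian isotopy of the punctured disk moves $\Gamma$ into $B^2(a+\epsilon)$. It lifts to $\C^3$. Afterwards $L$ is displaced in the third coordinate, with energy arbitrarily close to $a+\epsilon$.

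Second, replace $|w|$ by $\sqrt{|w|^2+t/\pi}$ in the second coordinate of \eqref{eq:upsilon}, for small $t>0$. This gives Lagrangian tori $L^t$ that converge smoothly to $L$ as $t\to0$. For $t>0$ the reduced disk has no puncture, so $\Gamma$ can be moved to $S^1(a)$. Thus $L^t$ is Hamiltonian isotopic to a product torus with a factor $S^1(\pi-2a)$, and $e(L^t)\le\pi-2a$.

The lifted isotopies can be supported near the level sets on which the reduction is performed. So all of this takes place in a ball whose size does not depend on $a$, $\epsilon$ or $t$. Dilate so that areas are multiplied by $E/a\le3E/\pi$, and denote the images under $\varphi$ again by $L$ and $L^t$. There is $c\in(0,c_\varphi]$ such that, whenever $E\le c$, the dilated ball lies in $B^{2n}(b)$.

In $M$ we then have $e(L)\le E$ and $\hbar(L^t)\le e(L^t)\le h$. The function $\hbar$ is lower semi-continuous under smooth convergence of Lagrangians \cite[Proposition 2.2]{KY}, so $\hbar(L)\le h$. Conversely, Proposition \ref{prop:brendelI} and Lemma \ref{lem:local} provide $J'\in\cJ$ for which (I) holds with $A=E$, and for which $\hbar(L,J')\ge h$. Hence $e(L)=E$ and $\hbar(L)=h$.\qed

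\subsection{Open questions}

None of our monotone examples is a torus, and our four-dimensional examples are non-orientable. We have not decided the following.

\begin{question}
Does $e=\hbar$ hold for every displaceable monotone Lagrangian torus? Does it hold for every Lagrangian torus in $\C^2$?
\end{question}

\begin{question}
For fixed $n$, is $e/\hbar$ bounded on the monotone Lagrangians in $\C^n$?
\end{question}

\appendix

\section{A shear of two disks}

\begin{lemma}\label{lem:shear}
Let $\lambda>0$ and $m\ge1$. There are smooth closed disks $D_1,D_2\subset\C$ whose boundaries $C_1,C_2$ meet transversely in two points, such that $D_1\setminus D_2$, $D_1\cap D_2$ and $D_2\setminus D_1$ have areas $\lambda$, $\lambda$ and $m\lambda$. There is also a shear $\phi(x,y)=(x,y+f(x))$ with the following properties.
\begin{enumerate}
\item $\phi(C_1)\cap C_2=\phi(C_2)\cap C_1=\emptyset$.
\item Each $C_i$ meets $\phi(C_i)$ transversely in two points. The same holds for $C_i$ and any sufficiently small non-zero vertical translate of $C_i$.
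\item The Hamiltonian generating $\phi$, which up to sign is a primitive of $f$, has oscillation less than $2\lambda$ on the trajectory of $D_1\cup D_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_1$ be a round disk of area $2\lambda$ centered on the $x$-axis. Let $D_2$ be its translate to the right that overlaps it in area $\lambda$. Write
\[D_i=\{a_i\le x\le b_i,\ |y|\le g_i(x)\},\qquad a_1<a_2<b_1<b_2.\]
If $m>1$, enlarge $D_2$ over $\{x>b_1\}$ to the required area, keeping this form and ending it with a round cap. On $[a_2,b_1]$, the function $g_2-g_1$ has a single zero $x_0$. This zero is simple, and the sign changes there from negative to positive. Also,
\[\int_{a_2}^{b_1}(g_1+g_2)\,dx<2\lambda,\]
because each summand contributes less than half the area of a round disk.

Choose a smooth $f>0$ as follows. On $[a_2,b_1]$ it is slightly larger than $g_1+g_2$, and near $x_0$ it differs from $g_1+g_2$ by a small constant. On either side of this interval, it decreases quickly to a small positive constant. The inequality $f>g_1+g_2$ gives the first property. We can keep $\int_{a_1}^{b_2}f\,dx<2\lambda$, which gives the third.

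The points of $C_i\cap\phi(C_i)$ correspond to the solutions of $f=2g_i$. For $i=1$, there is one simple solution near $a_1$ and one near $x_0$. Between them $f<2g_1$, and on $[x_0,b_1]$ we have $f>2g_1$. In the same way, for $i=2$ there are exactly two solutions, both simple, near $x_0$ and $b_2$. Finally, for small $\epsilon>0$ the equation $\epsilon=2g_i$ has exactly one solution near each end of $[a_i,b_i]$, and these are simple. This proves the second property.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{FOOO13}

\bibitem[AF08]{AF08} P. Albers and U. Frauenfelder, \emph{A nondisplaceable Lagrangian torus in $T^*S^2$}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[AG17]{AG17} M. Abreu and A. Gadbled, \emph{Toric constructions of monotone Lagrangian submanifolds in $\C P^2$ and $\C P^1\times\C P^1$}, J. Symplectic Geom. 15 (2017); arXiv:1411.6564.

\bibitem[Aur07]{Aur07} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007).

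\bibitem[Aur15]{Aur15} D. Auroux, \emph{Infinitely many monotone Lagrangian tori in $\R^6$}, Invent. Math. 201 (2015).

\bibitem[BC07]{BC07} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem[Bre23]{Bre} J. Brendel, \emph{Local exotic tori}, arXiv:2310.11359.

\bibitem[Buh10]{Buh10} L. Buhovsky, \emph{The Maslov class of Lagrangian tori and quantum products in Floer cohomology}, J. Topol. Anal. 2 (2010).

\bibitem[Che98]{Che98} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

\bibitem[CPU16]{CPU16} K. Chan, D. Pomerleano and K. Ueda, \emph{Lagrangian torus fibrations and homological mirror symmetry for the conifold}, Comm. Math. Phys. 341 (2016).

\bibitem[CS16]{CS16} Yu. Chekanov and F. Schlenk, \emph{Lagrangian product tori in symplectic manifolds}, Comment. Math. Helv. 91 (2016); arXiv:1502.00180.

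\bibitem[EP97]{EP97} Y. Eliashberg and L. Polterovich, \emph{The problem of Lagrangian knots in four-manifolds}, in: Geometric Topology (Athens, GA, 1993), AMS, 1997.

\bibitem[FOOO09]{FOOO09} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction}, AMS/International Press, 2009.

\bibitem[FOOO10]{FOOO10} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory on compact toric manifolds I}, Duke Math. J. 151 (2010).

\bibitem[FOOO13]{FOOO13} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Displacement of polydisks and Lagrangian Floer theory}, J. Symplectic Geom. 11 (2013); arXiv:1104.4267.

\bibitem[Fuk06]{Fuk06} K. Fukaya, \emph{Application of Floer homology of Lagrangian submanifolds to symplectic topology}, in: Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006.

\bibitem[KY25]{KY} D. Keren Yaar, \emph{Tightness of Chekanov's bound on displacement energy for some Lagrangian knots}, to appear in J. Symplectic Geom.; arXiv:2507.21282.

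\bibitem[MS12]{MS12} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, AMS, 2012.

\bibitem[Oh97]{Oh97} Y.-G. Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. 4 (1997).

\bibitem[Pol91a]{Pol91a} L. Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).

\bibitem[Pol91b]{Pol91b} L. Polterovich, \emph{Monotone Lagrange submanifolds of linear spaces and the Maslov class in cotangent bundles}, Math. Z. 207 (1991).

\bibitem[TV18]{TV18} D. Tonkonog and R. Vianna, \emph{Low-area Floer theory and non-displaceability}, J. Symplectic Geom. 16 (2018).

\end{thebibliography}

\end{document}
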